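\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introtheo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathbb T}
\newcommand{\mc}{\mathcal}
\newcommand{\ssq}{\subseteq}
\newcommand{\Id}{\operatorname{Id}}
\DeclareMathOperator{\PER}{PER}
\DeclareMathOperator{\inte}{int}

\title{Period spectrum rigidity on the interval and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuhrmann, Gr\"oger and Passeggi proved that mixing interval maps with the same periodic orbits coincide. We show that one inclusion suffices, and that it is needed only for the orbits through an arbitrarily small open set. We find all interval maps which possess the periodic orbits of a given map with dense periodic points; in the transitive case, this proves two conjectures of those authors. The method also applies to expanding maps and to rational maps. Finally, the periodic orbits determine a transitive Anosov diffeomorphism up to time reversal among Lipschitz maps. They do so among continuous maps if and only if the dimension is at least three.
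\end{abstract}

\maketitle

\section{Introduction}

Many rigidity theorems recover a dynamical system from numbers attached to its periodic orbits, such as lengths or multipliers. Fuhrmann, Gr\"oger and Passeggi \cite{FGP} recently considered data of a different kind: the \emph{period spectrum} $\PER(f)$, whose elements are the periodic orbits of $f$, regarded as unordered subsets of the phase space. They proved that if $f$ is a topologically mixing interval map and $\PER(f)=\PER(g)$, then $f=g$. They also put forward Anosov systems as a natural setting for the same problem.

The argument in \cite{FGP} counts crossings of the diagonal. It therefore depends on the order of the interval, and it needs to know that $g$ has no additional stable periodic orbits. We drop both requirements and ask:
\begin{center}
Which continuous maps have the periodic orbits of a given chaotic map among their own?
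\end{center}
Here is a first answer. Throughout, $\I$ is a non-degenerate interval, not necessarily compact, and periods are minimal.

\begin{thm*}
Let $f,g\colon\I\to\I$ be continuous, with $f$ topologically mixing. If all but finitely many periodic orbits of $f$ are periodic orbits of $g$, then $g=f$.
\end{thm*}

To state the full result, recall that a transitive interval map $f$ which is not mixing has a unique fixed point $c$. This point divides $\I$ into two closed \emph{halves}, which $f$ maps onto each other and on each of which $f^2$ is mixing (see \cite{Banks} and \cite[Theorem~4.6]{FGP}). If $f$ is injective on a half $K$, let $h_K$ be the involution which equals $f$ on $K$ and $(f|_K)^{-1}$ on $f(K)$. We write $\PER(f;U)$ for the set of periodic orbits which meet $U$.

\begin{introtheo}\label{t:trans}
Let $f,g\colon\I\to\I$ be continuous, with $f$ transitive. Suppose $\PER(f;U)\ssq\PER(g)$ for some non-empty open set $U$. Then either $g=f$, or $f$ is not mixing, is injective on one of its halves $K$, and $g=h_K\circ f\circ h_K$.
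\end{introtheo}

Two conjectures are made after Example~5.1 in \cite{FGP}. The first is that transitive interval maps with the same periodic orbits are conjugate. The second is that, up to a simultaneous change of coordinates, that example contains all pairs of distinct such maps on $[0,1]$. Theorem~\ref{t:trans} proves both (Remark~\ref{r:conj}).

Next, suppose only that $f$ has dense periodic points. Then there is an at most countable family $\mc J$ of intervals, closed in $\I$ and with disjoint interiors, such that $f^2$ is a mixing self-map of each of them and is the identity outside their union (see \cite{BM} and, for non-compact $\I$, \cite[Theorem~4.5]{FGP}). Call $J\in\mc J$ \emph{reversible} if $f$ maps it homeomorphically onto a different member of $\mc J$, and define the involution $h_J$ of $J\cup f(J)$ as above.

\begin{introtheo}\label{t:dense}
Let $f\colon\I\to\I$ be continuous with dense periodic points. The continuous maps $g\colon\I\to\I$ with $\PER(f)\ssq\PER(g)$ are exactly those obtained by choosing any family of reversible intervals $J$ and replacing $f$ by $h_J\circ f\circ h_J$ on each $J\cup f(J)$. All of them satisfy $\PER(g)=\PER(f)$ and $g^2=f^2$.
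\end{introtheo}

This contains Theorems~1 and~2 of \cite{FGP}, since there is no reversible interval if the points of prime period are dense. We do not improve the third main theorem of \cite{FGP}, which concerns basic sets.

Our remaining results leave dimension one.

\begin{introtheo}\label{t:exp}
Let $f\colon X\to X$ be an expanding map of a closed connected manifold, or the restriction of a rational map of degree at least two to its Julia set. If $g\colon X\to X$ is continuous and $\PER(f;U)\ssq\PER(g)$ for some non-empty open $U\ssq X$, then $g=f$.
\end{introtheo}

An invertible map has the same periodic orbits as its inverse. For Anosov diffeomorphisms, whether this is the only ambiguity depends on the dimension.

\begin{introtheo}\label{t:anosov}
Let $f$ be a transitive Anosov diffeomorphism of a closed connected manifold $M$.
\begin{enumerate}
\item[(i)] Let $g\colon M\to M$ be continuous with $g(\mc O)\ssq\mc O$ for all $\mc O\in\PER(f)$. If $\dim M\geq3$, or if $g$ is Lipschitz, then $g=f^k$ for some $k\in\Z$. If moreover $\PER(f)\ssq\PER(g)$, then $g=f^{\pm1}$.
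\item[(ii)] If $M=\T^2$, there are homeomorphisms $g\neq f^{\pm1}$, arbitrarily $C^0$-close to $f$ and conjugate to $f$, with $\PER(g)=\PER(f)$.
\end{enumerate}
\end{introtheo}

Apart from \cite{FGP}, the closest earlier results we know of belong to symbolic dynamics and orbit equivalence. Boyle and Krieger \cite{BK} showed that an automorphism of an irreducible Markov shift which preserves every periodic orbit is a power of the shift. Boyle and Tomiyama \cite{BT} studied homeomorphisms which share all of their orbits, and Matsumoto and Matui \cite{MM} studied periodic orbits under continuous orbit equivalence of one-sided Markov shifts. In our setting, $g$ need not commute with $f$, and no orbit cocycle is given.

We borrow several ideas. We construct a cocycle by means of Liv\v sic's theorem \cite{Liv}. We then view it as a permutation of $\Z$, as in \cite{BT}, whose mean displacement plays the role of the index in \cite{GPS}. Lemma~\ref{l:avoid} is a version of the path perturbation method of Hancock \cite{Han} and Przytycki \cite{Prz}. The proof of Theorem~\ref{t:anosov}(ii) is inspired by the Lusin-type theorems for measure-preserving homeomorphisms described in \cite{AP}.

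\subsection{Outline}
Section~\ref{s:shift} treats one-sided Markov shifts. There, we show that $g$ can only rearrange an orbit between consecutive points with several preimages. In Section~\ref{s:interval}, we transfer this to the interval and prove Theorem~\ref{t:trans}. Theorems~\ref{t:dense} and~\ref{t:exp} follow in Section~\ref{s:appl}, and Section~\ref{s:anosov} proves Theorem~\ref{t:anosov}(i). Section~\ref{s:examples} contains examples which limit these results, including the construction for Theorem~\ref{t:anosov}(ii). That construction rests on an approximation lemma which is proved in Section~\ref{s:tech}.

\section{Recovering the order of visits in a Markov shift}\label{s:shift}

Let $f,g$ be continuous self-maps of a metric space, and let $0=t_0<\dots<t_r$ be integers. We say that $g$ \emph{traces} a point $x$ along $(t_i)$ if there is a permutation $\pi$ of $\{0,\dots,t_r-1\}$ which preserves each block $[t_i,t_{i+1})$ and satisfies
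\[
g\big(f^{\pi(j)}(x)\big)=f^{\pi(j+1)}(x)\qquad(0\leq j<t_r-1).
\]
There are only finitely many permutations, so the set of such $x$ is closed. Tracing along $(0,1,2)$ simply means $g(x)=f(x)$.

Fix a finite strongly connected directed graph which is not a cycle. Let $\Sigma$ be the space of its one-sided infinite vertex paths, and let $\sigma$ be the shift. A \emph{branch point} is an $x\in\Sigma$ with at least two preimages. This property depends only on the first vertex of $x$, and every cycle of the graph contains a vertex which has it.

\begin{thm}\label{t:shift}
Let $g\colon\Sigma\to\Sigma$ be continuous with $\PER(\sigma)\ssq\PER(g)$. If $\sigma^{t_i}(x)$ is a branch point for $i=0,\dots,r$, then $g$ traces $x$ along $(t_i)$.
\end{thm}

We keep these assumptions on $g$ for the rest of the section. The first step is to see that $g$ almost permutes certain orbit segments.

\begin{lem}\label{l:segment}
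Let $V$ be a clopen neighbourhood of the orbit of a periodic point $a$. There is a cylinder $W\ni a$ such that, whenever $x,\sigma^T(x)\in W$, the measures $\sum_{j=0}^{T-1}\delta_{g(\sigma^jx)}$ and $\sum_{j=0}^{T-1}\delta_{\sigma^jx}$ agree outside $V$.
\end{lem}

\begin{proof}
Choose $N$ so that $V'=V\cap g^{-1}(V)$ contains the cylinders of length $N$ around all points of the orbit of $a$. Let $W$ be the one around $a$.

Let $\phi$ be the indicator function of a clopen set disjoint from $V$. The function $\psi=\phi\circ g-\phi$ is locally constant, vanishes on $V'$, and has zero sum over every periodic orbit. By Liv\v sic's theorem, $\psi=u\circ\sigma-u$ for a continuous $u$. (In this case, $\psi$ is a weight on the edges of a higher block graph with zero sum along closed paths, and hence a gradient.)

Given $y\in W$, prefix $n$ periods of $a$ to it. The resulting point $y_n$ stays in $V'$ until it is mapped to $y$. Hence $u(y)=u(y_n)\to u(a)$, so $u$ is constant on $W$. It follows that $\sum_{j=0}^{T-1}\psi(\sigma^jx)=0$. As $\phi$ was arbitrary, the lemma follows.
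\end{proof}

Fix disjoint clopen neighbourhoods $V_1,V_2$ of two periodic orbits, and corresponding cylinders $W_1,W_2$. For a two-sided path $\xi$, write $x_n=x_n(\xi)=\xi_n\xi_{n+1}\ldots\in\Sigma$. Let $R$ be the set of those $\xi$ for which $(x_n)$ visits each $W_i$ infinitely often in both directions of time.

For $\xi\in R$, consecutive visits $s<t$ to $W_i$ define an \emph{$i$-window} $[s,t)$. The points $x_n$ in one window are distinct: if $x_n=x_{n'}$ with $s\leq n<n'<t$, then $t-(n'-n)$ would be a visit strictly between $s$ and $t$.

Given $n\in\Z$, let $i=1$ if $g(x_n)\notin V_1$, and $i=2$ otherwise. By Lemma~\ref{l:segment}, the $i$-window of $n$ contains a unique index $\gamma_\xi(n)$ with
\[
g(x_n)=x_{\gamma_\xi(n)}.
\]
The same lemma shows that each index has exactly one preimage under $\gamma_\xi$, so $\gamma_\xi$ is a permutation of $\Z$. The construction commutes with shifting $\xi$. Further, $\xi\mapsto\gamma_\xi(n)$ is locally constant on $R$, because $i$ and the window are locally constant and the finitely many candidates for $g(x_n)$ are distinct.

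\begin{lem}\label{l:forward}
If $\xi\in R$ and $x_t$ is a branch point, then $\gamma_\xi(n)\geq t$ for all $n\geq t$. In particular, every forward orbit of $\gamma_\xi$ is bounded below.
\end{lem}

\begin{proof}
Fix $n\geq t$. By local constancy, we may assume that $x_t$ is not eventually periodic. Choose $\xi'\in R$ with $x_t(\xi')=x_t(\xi)$ and $\xi'_{t-1}\neq\xi_{t-1}$. With $j=\gamma_\xi(n)$ and $j'=\gamma_{\xi'}(n)$, we have $x_j(\xi)=g(x_n)=x_{j'}(\xi')$. Applying a high power of $\sigma$ gives $j=j'$. Since $\xi'_{t-1}\neq\xi_{t-1}$, this forces $j\geq t$. The last assertion holds because branch points occur with bounded gaps.
\end{proof}

So far, we have only used that $g$ permutes each periodic orbit. We now use that it does so cyclically.

\begin{lem}\label{l:one}
If $\zeta\in R$ has period $p$, then $\gamma_\zeta$ has a single orbit, and $\gamma_\zeta^p(n)=n+p$ for all $n$.
\end{lem}

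\begin{proof}
The map $\gamma_\zeta$ commutes with translation by $p$ and induces a $p$-cycle on $\Z/p\Z$. Hence $\gamma_\zeta^p(n)=n+mp$ for an integer $m$ independent of $n$, and $m\geq0$ by Lemma~\ref{l:forward}. It suffices to prove $m=1$.

Let $u=\zeta_0\ldots\zeta_{p-1}$. Choose a word $v$, of length $s$ say, which describes a closed path at $\zeta_0$ and does not occur in $\zeta$. Consider
\[
\xi=\ldots uu\,v\,uu\ldots,\qquad \zeta^{(t)}=\ldots(vu^t)(vu^t)\ldots,
\]
in both cases with a copy of $v$ starting at position $0$. Then $\xi\in R$, and $\zeta^{(t)}\in R$ for large $t$. In $\zeta^{(t)}$, the word $v$ occurs only within bounded distance of the multiples of $s+tp$. So for large $t$, the period of $\zeta^{(t)}$ is $s+tp$.

The shifts of $\xi$ and $\zeta$ form a compact subset of $R$. By local constancy, there is therefore an $\ell$ such that
\begin{align*}
\gamma_\xi(n)&=\gamma_\zeta(n)&&\text{for }n<-\ell,\\
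\gamma_\xi(n)&=\gamma_\zeta(n-s)+s&&\text{for }n>\ell,\\
\gamma_{\zeta^{(t)}}(n)&=\gamma_\xi(n)&&\text{for }|n|<tp-\ell\text{ and large }t.
\end{align*}
If $m=0$, then $\gamma_\xi$ has a cycle of length $p$, and so does $\gamma_{\zeta^{(t)}}$ for large $t$. Thus $g^p$ fixes a point of period $s+tp>p$, which is impossible.

Suppose $m\geq1$. Take a multiple $n_0$ of $p$ so far to the left that its backward orbits under $\gamma_\xi$ and $\gamma_\zeta$ agree. Then $\gamma_\xi^{-jp}(n_0)=n_0-jmp$ for all $j\geq0$. The forward $\gamma_\xi$-orbit of $n_0$ is thus infinite and bounded below, so it tends to $+\infty$. Eventually it follows a translate of an orbit of $\gamma_\zeta$, and so runs through all residues modulo $p$. We can hence pick $n_1=\gamma_\xi^i(n_0)\equiv s\pmod p$ with $\gamma_\xi^{jp}(n_1)=n_1+jmp$ for all $j\geq0$.

For large $j$, define $t$ by $s+tp=n_1-n_0+2jmp$. The $\gamma_\xi$-orbit from $n_0-jmp$ to $n_1+jmp$ takes $i+2jp$ steps. It stays in $[-jmp-C,jmp+C]$, with $C$ independent of $j$. For large $j$, it is therefore also an orbit segment of $\gamma_{\zeta^{(t)}}$. Its endpoints differ by $s+tp$, so $g^{i+2jp}$ fixes a point of period $s+tp$. Consequently
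\[
i+2jp\geq n_1-n_0+2jmp
\]
for all large $j$, which gives $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shift}]
Tracing is a closed condition and being a branch point is an open one. So we may assume $x=x_0(\zeta)$ for a periodic $\zeta\in R$. By Lemma~\ref{l:one}, $\gamma_\zeta$ runs through all of $\Z$, from $-\infty$ to $+\infty$. By Lemma~\ref{l:forward}, it never leaves $[t_i,\infty)$ after entering it. It therefore exhausts the blocks $[t_i,t_{i+1})$ one after the other, and the order in which it visits their elements defines $\pi$.
\end{proof}

By a \emph{horseshoe} of a map $f$, we mean a compact invariant set $\Lambda$ on which $f$ is conjugate to a shift $(\Sigma,\sigma)$ as above. If the periodic orbits in $\Lambda$ are periodic orbits of a continuous map $g$, then $g(\Lambda)\ssq\Lambda$ by their density, and Theorem~\ref{t:shift} applies. Branch points are then the points with two preimages \emph{in} $\Lambda$.

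\section{Periodic orbits on the interval determine the map up to an involution}\label{s:interval}

In this section, $f$, $g$ and $U$ are as in Theorem~\ref{t:trans}, and intervals are non-degenerate. Let $\I_0$ be $\I$ without its endpoints and, in the non-mixing case, without $c$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Periodic points are dense, the points with a dense orbit form a residual set, and $f$ is not constant on any interval.
\item[(F2)] For every interval $J$ and every compact interval $K\ssq\I_0$, there is $n\geq1$ with $K\ssq\inte f^n(J)$.
\item[(F3)] If $J,K$ are intervals, $K$ is compact and $f(J)\supseteq K$, then $f$ maps some compact subinterval of $J$ onto $K$, with endpoints going to endpoints. We call it a \emph{pullback} of $K$.
\end{enumerate}
Here (F2) holds because $f$, or $f^2$ on each half, is mixing.

The local extreme values of $f$ and the endpoints of $\I$ form a countable set. Let $G$ consist of the points whose orbit is dense and does not meet the forward orbit of this set. Then $G\ssq\I_0$ is residual and $f^{-1}(G)=G=f(G)$. Moreover, $f$ maps every neighbourhood of $x\in G$ onto a neighbourhood of $f(x)$.

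\begin{lem}\label{l:two}
If $x\in G$, then $f(x)$ or $f^2(x)$ has at least two preimages.
\end{lem}

\begin{proof}
Suppose $x$ is the only preimage of $f(x)$. Then $f$ maps the two sides of $x$ into different sides of $f(x)$. If it preserved left and right, one of the two closed subintervals into which $x$ divides $\I$ would be invariant, contrary to transitivity. So $f$ interchanges left and right. If $f^2(x)$ also has a single preimage, then $f^2$ preserves left and right at $x$, and one of these subintervals is $f^2$-invariant. This is impossible, since $f^2$ is mixing on an interval with $x$ in its interior.
\end{proof}

\begin{lem}\label{l:horse}
Let $x\in G$ and $0=t_0<\dots<t_r$, and suppose each $f^{t_i}(x)$ has at least two preimages. Then $g$ traces $x$ along $(t_i)$.
\end{lem}

\begin{proof}
We construct a horseshoe $\Lambda$, all of whose orbits meet $U$, and a point $x'\in\Lambda$ arbitrarily close to $x$ such that all $f^{t_i}(x')$ are branch points of $\Lambda$. The lemma then follows from Theorem~\ref{t:shift} by letting $x'\to x$.

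\emph{A choice of interval.} Every open interval $N$ contains a compact interval $C$ with
\begin{equation}\label{e:nice}
f^n(\partial C)\cap C=\emptyset\qquad(n\geq1).
\end{equation}
(This is a variant of the nice intervals of one-dimensional dynamics.) Indeed, pick periodic points $a_1,a_2\in\I_0$ on different orbits, and shrink $N$ so that it misses both orbits. By (F2), there are $b_1,b_2\in N$ which are eventually mapped to $a_1,a_2$. The orbits of $b_1$ and $b_2$ are finite and disjoint. In the closed interval between $b_1$ and $b_2$, there are two points, one from each orbit, with no point of either orbit in between. Neither is periodic, so they bound an interval $C$ as required. By \eqref{e:nice}, an interval $D$ with $f^n(D)=C$ for some $n\geq1$ contains no endpoint of $C$. So $D$ lies inside $C$ or is disjoint from it.

\emph{A tree of intervals.} Choose $n>t_r$ with $z=f^n(x)\in U$. Let $T\ssq G$ consist of $x,\dots,f^n(x)$, together with enough further points that each $f^{t_i}(x)$ has two preimages in $T$. Under $f$, the set $T$ is a finite tree with root $z$. Take small disjoint open intervals $N_y\ssq\I_0$ around the points $y\in T$, with $N_z\ssq U$. Since $f$ is open at these points, we can shrink the intervals, working from the leaves to the root, so that $f(N_y)\supseteq N_{f(y)}$ for $y\neq z$. Choose $C=C_z\ssq N_z$ satisfying \eqref{e:nice}, and successively choose pullbacks $C_y\ssq N_y$ of $C_{f(y)}$.

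For each leaf $y$, (F2) and (F3) give a chain of successive pullbacks of $C_y$ whose last member lies in $C$. Stop the chain at the first member which meets $C$. That member lies inside $C$, and we call it \emph{terminal}. We have obtained a finite tree of intervals with root $C$, in which each interval is mapped onto its parent. Apart from the root, only terminal intervals meet $C$.

The intervals other than the root are pairwise disjoint. For if two of depths $1\leq d<d'$ met, then applying $f^d$ would show that $C$ meets a non-terminal interval of depth $d'-d$. If two of equal depth met, then so would two distinct children of one interval, whereas these are of the form $C_y,C_{y'}$.

\emph{The horseshoe.} Take the intervals other than the root as vertices, with an edge $A\to B$ if $B\ssq f(A)$. Thus a vertex of depth one leads to all terminal vertices, and any other vertex leads to its parent. The graph is strongly connected, each $C_{f^{t_i}(x)}$ has two incoming edges, and every infinite path passes infinitely often through terminal vertices.

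For finite paths, define intervals inductively: $I_{w_0}=w_0$, and $I_{w_0\ldots w_k}$ is a pullback of $I_{w_1\ldots w_k}$ inside $I_{w_0\ldots w_{k-1}}$. Along an infinite path these intervals are nested, and every iterate of their intersection lies in a single vertex. By (F2), applied with $K=C_x$, the intersection is a point. This defines a continuous injection of the path space into $\I$ which conjugates $\sigma$ to $f$. Its image is the required horseshoe, and any path beginning with $C_x,\dots,C_{f^{t_r}(x)}$ gives $x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trans}]
\emph{An involution of $G$.} Let $(x_n)_{n\in\Z}$ be a full orbit in $G$; its points are distinct. Divide $\Z$ into blocks, starting a new block at each $n$ for which $x_n$ has at least two preimages. By Lemma~\ref{l:two}, the blocks have length at most two. Lemma~\ref{l:horse} and a diagonal argument give a permutation $\pi$ of $\Z$ which preserves each block and satisfies $g(x_{\pi(j)})=x_{\pi(j+1)}$ for all $j$. Thus $\pi$ is a product of disjoint transpositions of neighbours, and it interchanges $n$ and $n+1$ if and only if $g(x_{n+1})=x_n$. Put
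\[
G_+=\{x\in G\colon g(f(x))=x\},\qquad G_-=\{x\in G\colon f(g(x))=x\},
\]
and $G_0=G\setminus(G_+\cup G_-)$. Then $x_n\in G_\pm$ if and only if $\pi(n)=n\pm1$. Define $h$ to be $f$ on $G_+$, $g$ on $G_-$, and the identity on $G_0$. Then $h(x_n)=x_{\pi(n)}$, so that
\begin{equation}\label{e:conj}
h\circ h=\Id\quad\text{and}\quad g\circ h=h\circ f\qquad\text{on }G.
\end{equation}

\emph{Continuous extension to $\I_0$.} The sets $G_\pm$ are disjoint and closed in $G$. So there is a compact interval $J$ such that $J\cap G$ lies in just one of $G_+,G_-,G_0$. Hence $h|_{J\cap G}$ extends to a continuous map $h_0$ on $J$. Fix $n$, and put $F=f^n|_J$ and $H=g^n\circ h_0$. By \eqref{e:conj}, $H=h\circ F$ on $J\cap G$.

We claim that $H$ is constant on each fibre $F^{-1}(y)$. Let $Z_+$ and $Z_-$ be the closures of $\{F>y\}$ and $\{F<y\}$ in $J$. If $z,z'\in Z_+\cap F^{-1}(y)$, then the images of any two neighbourhoods of $z$ and $z'$ share an interval, and hence a point of $G$. As $f^{-1}(G)=G$, it follows that $H(z)=H(z')$. The same holds for $Z_-$. Now $Z_+\cup Z_-=J$ by (F1). If both sets are non-empty, they therefore meet, necessarily in $F^{-1}(y)$. The claim follows.

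Since $J$ is compact, $H$ descends to a continuous map on $f^n(J)$, which agrees with $h$ on $G$. By (F2), $h$ thus extends to a continuous map $h\colon\I_0\to\I$.

\emph{The two alternatives.} We have $h(h(x))=x$ whenever $h(x)\in\I_0$, and $h$ is not constant on any interval. Hence $h$ is strictly monotone on each component of $\I_0$; otherwise it would take a whole interval of values twice.

Suppose $G_0\neq\emptyset$. Then $h$ is the identity on a subinterval of some component $E$ of $\I_0$, so it is increasing on $E$. It follows that $h(x)=x$ whenever $x,h(x)\in E$. The fixed points of $h$ thus form an open and closed subset of $E$, and $h|_E=\Id$. If $\I_0$ has a second component, then $h$ can move a point of $G$ only from one component to the other. So in any case $h=\Id$ on $G$, and \eqref{e:conj} gives $g=f$.

Suppose $G_0=\emptyset$. Then $G_+$ and $G_-$ are open in $G$, and $f$ interchanges them. So $f$ is not mixing. As $f^2$ is mixing on each half, $G_+=G\cap K$ for one half $K$. By continuity, $g\circ f=\Id$ on $K$, so $f$ is injective there. Finally, $h=h_K$ on $G$, and \eqref{e:conj} gives $g=h_K\circ f\circ h_K$.
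\end{proof}

\begin{rem}\label{r:conj}
If $\I=[0,1]$ and $g\neq f$, choose coordinates in which $K=[0,1/2]$ and $h_K(x)=1-x$. The map $\varphi=f^2|_K$ is mixing and fixes $1/2$. On $[0,1/2]$ we have $f(x)=1-x$ and $g(x)=1-\varphi(x)$. On $[1/2,1]$ we have $f(x)=\varphi(1-x)$ and $g(x)=1-x$. This is the pair in \cite[Example~5.1]{FGP}, as conjectured there.
\end{rem}

\begin{rem}
In Theorem~\ref{t:trans}, the hypothesis is needed only for orbits of points $x$ such that $f^p-\Id$ takes both signs in every neighbourhood of $x$, where $p$ is the period of $x$. Indeed, a periodic point $x$ of one of our horseshoes is the intersection of nested intervals $J_j$ with $f^p(J_{j+1})=J_j$. By \eqref{e:nice}, it is not an endpoint of any $J_j$. So both endpoints of $J_j$ move inwards infinitely often, which produces both signs. Such orbits are stable in the sense of \cite{FGP}. Thus Theorem~\ref{t:trans} also contains the version for mixing maps and stable orbits in \cite[Corollary~4.1]{FGP}.
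\end{rem}

\section{Applications}\label{s:appl}

\subsection{Interval maps with dense periodic points}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
Interiors and boundaries are taken in $\I$. If $Z$ is closed and invariant, the open set $f^{-1}(\inte Z)\setminus Z$ contains no periodic point and is thus empty. Hence
\begin{equation}\label{e:int}
f^{-1}(\inte Z)\ssq\inte Z.
\end{equation}

For $J\in\mc J$, the closure of $f(J)$ is an interval on which $f^2$ is mixing, so it is a member $J'$ of $\mc J$. We have $J''=J$. Suppose $J'\neq J$, and let $H$ be the closed, possibly degenerate, interval between them. If $H$ is a point, it is fixed. Otherwise, by \eqref{e:int}, the interval $f(H)$ misses the interior of $J\cup J'$, while it meets both $J$ and $J'$. So $f(H)=H$, and $f$ interchanges the endpoints of $H$. Applying \eqref{e:int} to $J\cup H\cup J'$, we see that this interval either has empty boundary or has two boundary points which $f$ interchanges.

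Now let $\PER(f)\ssq\PER(g)$. Points outside $\bigcup\mc J$ have period at most two, so $g=f$ there. Each $J\cup J'$ is the closure of a union of periodic orbits, and is therefore $g$-invariant. If $J=J'$, then $f|_J$ is mixing and $g=f$ on $J$ by Theorem~\ref{t:trans}. If $J\neq J'$, the endpoints of $H$ form a periodic orbit of both maps. Identifying them turns $J\cup J'$ into an interval on which both maps act continuously, and on which $f$ is transitive with halves $J$ and $J'$. Theorem~\ref{t:trans} shows that $g$ has the stated form.

Conversely, let $g$ be obtained from a family of reversible intervals. On a modified pair $J\cup J'$, the map $g$ is continuous and interchanges $J$ and $J'$. By the description of the endpoints above, it agrees with $f$ on the boundary of $J\cup J'$. Suppose $x_n\to x$, where the $x_n$ lie in pairwise distinct modified intervals $J_n$. Then the $J_n$ converge to $x$, so $g(x_n)\in f(J_n)$ converges to $f(x)=g(x)$. Hence $g$ is continuous.

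The involution $h_J$ maps each periodic orbit in $J\cup J'$ onto itself, so $\PER(g)=\PER(f)$. Finally, with $a=f|_J$ and $b=f|_{J'}$, we have $g|_J=a\circ b\circ a$ and $g|_{J'}=a^{-1}$. This gives $g^2=f^2$ on the modified pairs, and \eqref{e:int} gives it elsewhere.
\end{proof}

\subsection{Expanding maps and rational maps}

In both settings of Theorem~\ref{t:exp}, the space $X$ is perfect, repelling periodic points are dense, and every non-empty open subset of $X$ has an iterate equal to $X$; see \cite{Shub,Mil}. We also use the shadowing lemma for expanding sets \cite{PU}: a sufficiently fine pseudo-orbit in such a set is shadowed, as closely as we wish, by a unique orbit in the ambient manifold.

\begin{proof}[Proof of Theorem~\ref{t:exp}]
There are at most finitely many critical points. So we can choose a repelling periodic point $a\in U$ whose orbit $A$ does not meet the forward orbit of any of them. Its iterated preimages are dense and non-critical, and each has at least two preimages. It suffices to prove $g(x)=f(x)$ for every iterated preimage $x$ of $a$.

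Every point of $X$ has a backward orbit converging to $A$, because every neighbourhood of $a$ eventually covers $X$. Choose such a backward orbit for each preimage of $x$, $f(x)$ and $f^2(x)$. Let $K$ be their union together with the forward orbit of $x$. This set is countable and compact, and $f(K)=K$. It contains no critical point, and its orbits spend a bounded time outside any given neighbourhood of $A$. So $K$ is an expanding set.

Fix a partition of $K$ into clopen sets which are so small that itineraries separate points. Let $\Sigma_n$ consist of the sequences all of whose words of length $n$ occur in itineraries of points of $K$. This is the path space of a graph whose vertices are these words. The graph is strongly connected, since every point of $K$ lies on a full orbit which comes from and returns to $A$.

Each element of $\Sigma_n$ gives a $\delta_n$-pseudo-orbit in $K$, where $\delta_n\to0$. For large $n$, shadowing defines a continuous equivariant map on $\Sigma_n$. It is injective, since the elements of the partition are a positive distance apart. Its image $\Lambda\supseteq K$ is a horseshoe. The periodic points of $\Lambda$ are repelling, so $\Lambda\ssq X$. Orbits in $K$ enter any given neighbourhood of $a$ in bounded time, so for large $n$ all orbits in $\Lambda$ meet $U$. As $x,f(x),f^2(x)$ are branch points of $\Lambda$, Theorem~\ref{t:shift} gives $g(x)=f(x)$.
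\end{proof}

\section{Anosov diffeomorphisms}\label{s:anosov}

Let $f$ and $g$ be as in Theorem~\ref{t:anosov}(i), and let $\mc O(x)$ denote the two-sided $f$-orbit of $x$. We use the following classical properties of $f$; see \cite{KH}. Fine pseudo-orbits are shadowed by orbits, and periodic ones by periodic orbits. Every stable leaf meets every unstable leaf in a set which is dense in $M$ and in both leaves. All sufficiently large periods occur.

The last property shows that $\PER(f)\ssq\PER(f^k)$ only for $k=\pm1$. So we only have to prove that $g$ is a power of $f$.

\begin{lem}\label{l:closure}
For all $x\in M$, we have $g(x)\in\overline{\mc O(x)}$.
\end{lem}

\begin{proof}
Let $y\notin\overline{\mc O(x)}$, and choose $p\in\omega(x)$ and $q\in\alpha(x)$. For $z\in W^u(p)\cap W^s(q)$, all accumulation points of $\mc O(z)$ lie in $\overline{\mc O(x)}$. We can choose $z$ with $y\notin\mc O(z)$. Indeed, if $y$ lies on the orbit of one such point, then $y$ is isolated in $\mc O(y)$, and any $z\neq y$ close enough to $y$ will do.

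The compact set $K=\overline{\mc O(x)}\cup\mc O(z)$ contains arbitrarily fine periodic pseudo-orbits through $x$: follow $x$ forwards, pass to the far past of $z$, follow $z$, and pass to the far past of $x$. Hence there are periodic points converging to $x$ whose orbits accumulate only on $K$. It follows that $g(x)\in K$, and so $g(x)\neq y$.
\end{proof}

Fix a periodic point $a$ with orbit $A$, and let $\mc L=W^u(a)$ with its leaf topology. Note that $g(M)\not\ssq A$, since $f$ has other periodic orbits.

\begin{lem}\label{l:avoid}
Suppose $\dim\mc L\geq2$. Every $y\notin A$ has an open neighbourhood $V$, with $\overline V\cap A=\emptyset$, such that the following holds. Each path in $\mc L$ with endpoints in $W^s(a)$ can be uniformly approximated by paths $\gamma$ in $\mc L$ with the same endpoints and with $f^n(\gamma)\cap V=\emptyset$ for all large $|n|$.
\end{lem}

\begin{proof}
Let $Y\ssq M$ be finite, and let $B(Y,r)$ be its open $r$-neighbourhood. Local unstable manifolds are uniformly $C^1$ graphs. So for small $r$, the intersection of $\overline{B(Y,2r)}$ with any unstable leaf splits into clusters of leaf diameter $O(r)$, whose mutual leaf distances are bounded below independently of $r$. We can enclose these clusters in the interiors of disjoint closed discs in the leaf, of leaf diameter at most $Cr$, where $C$ depends only on $f$.

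The boundary spheres of these discs are path-connected. A path in the leaf with endpoints outside the discs can therefore be rerouted along the spheres so as to avoid $B(Y,2r)$. Only finitely many of its excursions into the discs need to be replaced, and each point moves by at most $Cr$ in the leaf.

Choose $N$ so that $F=f^N$ expands leaf distances by at least $1/\lambda$, where $0<\lambda<1$ and $C\lambda/(1-\lambda)<1$. Put $Y=\{f^{-i}(y)\colon0\leq i<N\}$. Take $r$ so small that the above applies and $d(Y,A)>(C+3)r$. Set $V=\bigcap_{i=0}^{N-1}f^i(B(Y,r))$.

Given a path as in the statement, take $n_0$ so large that the $F^n$-images of its endpoints are $r$-close to $A$ for $n\geq n_0$. Call the path $\gamma_{n_0-1}$. For $n\geq n_0$, define $\gamma_n$ by rerouting $F^n(\gamma_{n-1})$ and applying $F^{-n}$. For $0\leq j\leq n$, the leaf distance between $F^j(\gamma_n)$ and $F^j(\gamma_{n-1})$ is at most $Cr\lambda^{n-j}$. So the $\gamma_n$ converge uniformly to a path $\gamma$, which is as close to the given path as we wish if $n_0$ is large.

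For $j\geq n_0$, the path $F^j(\gamma)$ is less than $r$ away from $F^j(\gamma_j)$, and thus avoids $B(Y,r)$. Hence $f^n(\gamma)$ avoids $V$ for $n\geq Nn_0$. For $n\to-\infty$, the paths $f^n(\gamma)$ converge uniformly to $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:anosov}(i)]
Write $X_k=\{x\in M\colon g(x)=f^k(x)\}$. These sets are closed. A point of $X_k\cap X_l$ with $k\neq l$ is fixed by $f^{k-l}$.

\emph{The case $\dim M\geq3$.} Replacing $f$ by $f^{-1}$ if necessary, we may assume $\dim\mc L\geq2$. Then $\mc L^*=\mc L\setminus\{a\}$ is connected, dense in $M$, and free of periodic points. So the $X_k$ are pairwise disjoint on $\mc L^*$.

Let $x\in\mc L^*$ with $g(x)\notin A$. Take $V$ from Lemma~\ref{l:avoid} for $y=g(x)$, and an open ball $D\ssq\mc L^*$ around $x$ with $g(D)\ssq V$. Any two points of $D\cap W^s(a)$ are joined by a path $\gamma$ in $D$ of which only finitely many iterates meet $V$. By Lemma~\ref{l:closure}, $\gamma$ is covered by finitely many of the $X_k$. Being connected, it lies in one of them. Since $D\cap W^s(a)$ is dense in $D$, the whole of $D$ lies in one $X_k$.

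Such points $x$ exist, and every point of $X_k\cap\mc L^*$ is such a point. Thus some $X_k\cap\mc L^*$ is non-empty, open and closed in $\mc L^*$. It follows that $g=f^k$.

\emph{The Lipschitz case.} Let $L$ be a Lipschitz constant for $g$, and let $p$ be the period of $a$. Consider $x\in W^u(a)\cap W^s(a)$ with $g(x)\notin A$. By Lemma~\ref{l:closure}, $g(x)=f^k(x)$ for some $k$. We show that $|k|$ is bounded independently of $x$.

Pick $w\in W^u(a)\cap W^s(a)$ outside $\overline{\mc O(x)}$. Let $z_n$ shadow the pseudo-orbit which follows $x$ up to time $np$ and then continues with the orbit of $f^{-np}(w)$. The shadowing error tends to zero. For large $n$, we have $z_n\in W^u_{\rm loc}(x)\setminus\{x\}$, and $z_n\to x$. The point $f^k(x)$ is isolated in $\overline{\mc O(x)}\cup\mc O(w)$ and occurs only once in the pseudo-orbit. So it has a neighbourhood which, for all large $n$, meets $\overline{\mc O(z_n)}$ only in $f^k(z_n)$. Lemma~\ref{l:closure} and continuity give $g(z_n)=f^k(z_n)$ for large $n$. Hence
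\[
d(f^k(z_n),f^k(x))\leq L\,d(z_n,x),
\]
and $\|Df^kv\|\leq L$ for some unit vector $v\in E^u_x$. This bounds $k$ from above. Reversing time bounds it from below, say $|k|\leq k_0$.

By density of homoclinic points, $M$ is covered by the closed sets $g^{-1}(A)$ and $X_k$, $|k|\leq k_0$. These are pairwise disjoint outside a finite set of periodic points. As $\dim M\geq2$, the complement of this finite set is connected. So one of the closed sets equals $M$, and it is not $g^{-1}(A)$.
\end{proof}

\section{Examples}\label{s:examples}

\begin{exmp}
For a mixing interval map $f$, Theorem~\ref{t:trans} allows us to disregard all orbits with periods in a given finite set, since their union is nowhere dense. We cannot disregard all periods divisible by a prime $q$: every other periodic orbit of $f$ is a periodic orbit of $f^q\neq f$. In particular, the orbits of large prime period do not suffice.
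\end{exmp}

\begin{exmp}
Rigidity of mixing maps fails on trees. Join three unit intervals $A,B,C$ at a common endpoint $o$. Let $f$ fix $o$ and map $A$ isometrically onto $B$. On each of $B$ and $C$, let $f$ run with speed three out along $A$, back to $o$, and out along $C$. This is a Markov map with a primitive transition matrix and an expanding second iterate, so it is mixing. Let $h$ be the isometry which interchanges $A$ and $B$. Each $x\in B\setminus\{o\}$ has $h(x)$ as its only preimage, so $h$ preserves every periodic orbit. Hence $g=h\circ f\circ h$ has the same periodic orbits as $f$. However, $g$ is injective on $B$ and $f$ is not.
\end{exmp}

Our main example comes from the following statement.

\begin{thm}\label{t:flex}
For every Anosov diffeomorphism $f$ of $\T^2$, there are homeomorphisms $h\neq\Id$, arbitrarily $C^0$-close to $\Id$, with $h(\mc O)=\mc O$ for all $\mc O\in\PER(f)$.
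\end{thm}

This implies Theorem~\ref{t:anosov}(ii) with $g=h\circ f\circ h^{-1}$. Indeed, $\PER(g)=\PER(f)$. If $h$ is close enough to $\Id$, then $g\neq f^{-1}$, and $g\neq f$ because expansivity prevents $h$ from commuting with $f$.

Every Anosov diffeomorphism of a torus is topologically conjugate to a hyperbolic automorphism \cite{Man}, and it is enough to prove Theorem~\ref{t:flex} for $f^2$. So let $f$ be an orientation-preserving hyperbolic automorphism, and let $P$ be the dense set of its periodic points.

Call a stable line \emph{generic} if its points have dense forward orbits, and an unstable line generic if its points have dense backward orbits. Generic lines of either kind are dense, are permuted by $f$, and miss $P$. A \emph{grid} is a finite union of compact segments of generic lines, and a \emph{box} is an open parallelogram bounded by a grid. Any grid can be enlarged so that its complement consists of finitely many arbitrarily small boxes.

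An \emph{exchange} is a bijection $\tau$ of $P$ which agrees with a power of $f$ on each component of the complement of some grid. Exchanges form a group and preserve every periodic orbit. We write $\|h-\tau\|=\sup_{x\in P}d(h(x),\tau(x))$, and use the same notation for two homeomorphisms.

\begin{lem}\label{l:flip}
Let $h$ be an orientation-preserving homeomorphism of $\T^2$ and $\tau$ an exchange with $\|h-\tau\|<\delta$. For every $\eta>0$, there are an orientation-preserving homeomorphism $h'$ and an exchange $\tau'$ with
\[
\|h'-h\|<3\delta\qquad\text{and}\qquad\|h'^{-1}-\tau'^{-1}\|<\eta.
\]
We can arrange that $h'=\tau$ at a prescribed point of $P$.
\end{lem}

\begin{proof}
See Section~\ref{s:tech}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flex}]
Let $\delta_0>0$. Choose $x_0\in P$ and $y_0=f^k(x_0)$ with $0<d(x_0,y_0)<\delta_0$. Let $\tau_0$ interchange a small box around $x_0$ with its image under $f^k$, and put $h_0=\Id$. Then $\|h_0-\tau_0\|<\delta_0$.

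Given $h_n$, $\tau_n$ and $\delta_n$, choose $\delta_{n+1}<\delta_n/2$ so small that
\begin{equation}\label{e:mod}
d(x,x')\leq3\delta_{n+1}\ \Longrightarrow\ d\big(h_n^{\pm1}(x),h_n^{\pm1}(x')\big)<\delta_n.
\end{equation}
Apply Lemma~\ref{l:flip} with $\delta=\delta_n$ and $\eta=\delta_{n+1}$. For even $n$, apply it to $(h_n,\tau_n)$ and call the result $(h_{n+1},\tau_{n+1})$. For odd $n$, apply it to $(h_n^{-1},\tau_n^{-1})$ and call the result $(h_{n+1}^{-1},\tau_{n+1}^{-1})$. Thus
\[
\|h_n-\tau_n\|<\delta_n,\qquad\|h_{n+1}-h_n\|<3\delta_n\qquad(n\text{ even}),
\]
and the same holds for the inverses if $n$ is odd. At the first step, we also require $\delta_1<d(x_0,y_0)/6$ and $h_1(x_0)=y_0$.

Let $n$ be even and $x\in\T^2$. The point $x'=h_{n+1}^{-1}(h_{n+2}(x))$ satisfies $d(x,x')<3\delta_{n+1}$. By \eqref{e:mod},
\[
d(h_{n+2}(x),h_n(x))\leq d(h_{n+1}(x'),h_n(x'))+d(h_n(x'),h_n(x))<4\delta_n.
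\]
In the same way, $\|h_{n+2}^{-1}-h_n^{-1}\|\leq4\delta_n$ for odd $n$. Together with the previous estimates, this shows that both $(h_n)$ and $(h_n^{-1})$ converge uniformly. So $h=\lim h_n$ is a homeomorphism, with $\|h-\Id\|\leq6\delta_0$ and $\|h^{-1}-h_1^{-1}\|\leq6\delta_1$. The latter gives $h^{-1}(y_0)\neq y_0$. Finally, $\|h-\tau_{2n}\|\to0$, so $h$ maps every periodic orbit into, and hence onto, itself.
\end{proof}

By Theorem~\ref{t:anosov}(i), the resulting maps $g$ are not Lipschitz. We do not know whether they can be H\"older continuous.

\section{Proof of Lemma~\ref{l:flip}}\label{s:tech}

We first make $h'$ agree with $\tau$ outside a thin set $S$. We then remove the discrepancy on $S$ by spreading it along chains of nearby points which belong to a single orbit.

\begin{proof}[Proof of Lemma~\ref{l:flip}]
Choose a grid $\Gamma$ whose complement consists of boxes $Q_i$, with $\tau=f^{k_i}$ on $Q_i\cap P$, and such that all $h(Q_i)$ and $f^{k_i}(Q_i)$ have diameter less than $\delta$. The sets $f^{k_i}(Q_i)$ are disjoint, since $\tau$ is injective and $P$ is dense.

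\emph{The thin set.} Choose disjoint open discs $B_1,\dots,B_q$, with closures disjoint from $\Gamma$, with the following property. Any $x,y\in\T^2$ are connected by a \emph{chain} $\{x\},B_{j_1},\dots,B_{j_r},\{y\}$ with $r\geq1$ and distinct discs, in which the union of any two consecutive members has diameter less than $\eta/2$. Small discs around the points of a fine net will do.

Write $\Gamma$ as a union of finitely many short generic segments $\ell_l$. In one direction of time, each segment shrinks while following a dense orbit. So there are integers $n_{jl}$ such that the sets $f^{n_{jl}}(\ell_l)$ are pairwise disjoint and $f^{n_{jl}}(\ell_l)\ssq B_j$. The same then holds for sufficiently thin boxes $S_l\supseteq\ell_l$. We may assume that $S=\bigcup_lS_l$ misses all $B_j$ and the prescribed periodic point. Define injections
\[
\iota_j\colon S\cap P\to B_j\cap P,\qquad\iota_j(x)=f^{n_{jl}}(x),
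\]
where $l$ is the least index with $x\in S_l$.

\emph{The homeomorphism.} Choose closed discs $D_i\ssq Q_i$ which cover $\T^2\setminus S$, and points $p_i\in P\cap\inte D_i$. Join $h(p_i)$ to $\tau(p_i)$ by smooth paths, parametrised by $[0,1]$, of speed less than $\delta$. By general position in $\T^2\times[0,1]$, we may assume that no two paths are at the same point at the same time. Extend their velocities to a time-dependent vector field of norm less than $\delta$. Its time-one map $\beta$ satisfies $\|\beta-\Id\|<\delta$ and $\beta(h(p_i))=\tau(p_i)$. (This way of moving finite sets is standard; compare \cite{NS}.)

Let $\kappa$ be a homeomorphism, supported in $\bigcup_iQ_i$ and preserving each $Q_i$, which shrinks each $D_i$ so far towards $p_i$ that $\beta h\kappa(D_i)\ssq f^{k_i}(Q_i)$. By the Schoenflies theorem, two orientation-preserving embeddings of a closed disc into an open disc differ by a compactly supported homeomorphism of the open disc. So there is a homeomorphism $e$, supported in the boxes $f^{k_i}(Q_i)$ and preserving each of them, such that $h'=e\circ\beta\circ h\circ\kappa$ equals $f^{k_i}$ on $D_i$. Each of $e$, $\beta$ and $\kappa$ contributes less than $\delta$ to $\|h'-h\|$. Hence $\|h'-h\|<3\delta$, and $h'=\tau$ on $P\setminus S$.

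\emph{The exchange.} The map $\theta=h'^{-1}\circ\tau$ is the identity on $P\setminus S$ and is uniformly continuous on each $Q_i\cap P$. Up to a grid, divide $S$ into finitely many boxes $Q$ such that each $\iota_j$ is a power of $f$ on $Q\cap P$, and such that $Q$ and $\theta(Q\cap P)$ have diameter less than $\eta/2$. For each $Q$, fix a chain $B_{j_1},\dots,B_{j_r}$ from one point of $Q\cap P$ to its image under $\theta$. For all $x\in Q\cap P$, consecutive points of
\begin{equation}\label{e:chain}
x,\ \iota_{j_1}(x),\ \dots,\ \iota_{j_r}(x),\ \theta(x)
\end{equation}
are then at distance at most $\eta'$, for some $\eta'<\eta$ independent of $x$ and $Q$.

Let $\rho$ act by the cycles $x\mapsto\iota_{j_1}(x)\mapsto\dots\mapsto\iota_{j_r}(x)\mapsto x$ for $x\in S\cap P$, and fix all other points of $P$. These cycles are disjoint, because the $\iota_j$ are injective and the sets $S,B_1,\dots,B_q$ are disjoint. So $\rho$ is an exchange, and so is $\tau'=\tau\circ\rho$.

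The map $h'^{-1}\circ\tau'=\theta\circ\rho$ sends each point of \eqref{e:chain} except the last to its successor, and it fixes the points of $P$ which lie on no cycle. Therefore $d(h'^{-1}(\tau'(z)),z)\leq\eta'$ for all $z\in P$. This says that $\|h'^{-1}-\tau'^{-1}\|<\eta$.
\end{proof}

\end{document}
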